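\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\sm}{\wedge}
\renewcommand{\to}{\longrightarrow}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title[Bredon homology via a minimal cell structure]
{Bredon homology of elementary abelian 2-groups\\ via a minimal cell structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the Hausmann--Schwede presentation of the
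  representation-graded mod-2 Bredon homology ring of an elementary abelian 2-group.
  We equip every representation sphere with an explicit equivariant cell structure
  whose Bredon chain complex has zero differential.
  The cells provide a monomial basis of the ring, and the presentation follows
  by rewriting arbitrary monomials in this basis.
  Counting cells also recovers the Poincar{\'e} series of Holler and Kriz.\medskip\\
  2020 MSC: 55N91, 55P91, 05B35
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to give a direct geometric proof of a theorem of
Hausmann and Schwede \cite[Theorem 2.5]{hausmann-schwede}.
It concerns the multigraded ring $H(A,\star)$ formed by the reduced Bredon homology groups,
with constant $\mF_2$-coefficients, of the representation spheres of an
elementary abelian 2-group $A$.
Every nontrivial character $\lambda$ of $A$ contributes a pre-Euler class $a_\lambda$
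and an inverse Thom class $t_\lambda$ to this ring.
The result, which appears as Theorem \ref{thm:main} below, reads as follows.\smallskip

{\bf Theorem.} {\em
  For every elementary abelian 2-group $A$, the classes $a_\lambda$ and $t_\lambda$
  generate $H(A,\star)$ as an $\mF_2$-algebra. The polynomials
  \[ r(T)\ =\ \sum_{\lambda\in T} a_\lambda\prod_{\mu\in T\setminus\{\lambda\}} t_\mu\ , \]
  where $T$ runs through the minimally dependent sets of nontrivial characters,
  generate the ideal of relations, and they belong to every homogeneous generating set
  of that ideal.
}\smallskip

Generation is due to Holler and Kriz \cite{holler-kriz};
the relations and their minimality are due to Hausmann and Schwede.
The proof in \cite{hausmann-schwede} passes to subgroups of index~2.
One induction on the rank of $A$ yields generation and a family of short exact sequences.
A second induction on the rank, with an inner induction on the representation,
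then finds the relations by analyzing an auxiliary ideal in a regraded polynomial ring.

We work instead with one representation $W=\lambda_1\oplus\dots\oplus\lambda_n$ at a time,
and we write down its homology.
Sort the points $x\in W$ according to the chain of stabilizers of the truncations
$(x_1)$, $(x_1,x_2)$, \dots, $(x_1,\dots,x_n)$.
Each of the resulting strata is a single orbit of open cells, and its closure is
a coordinate subspace of $W$.
A coordinate subspace is a mod-2 cycle, so the Bredon chain complex has zero differential.
Moreover, its homology class is a monomial in the $a_\lambda$ and $t_\lambda$.
Thus certain monomials form a basis, see Theorem \ref{thm:cells},
and it only remains to observe that the relations $r(T)$ rewrite all other monomials
in terms of these. The only input from equivariant topology is the cellular description of
Bredon homology, together with the naturality of its product.
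We need no induction on the group or the representation, no exact sequences,
and no Bockstein homomorphism.

For the group of order 2, our cells are the familiar hemispheres.
Example \ref{eg:rank2} describes the first case in which a relation appears.
In Section \ref{sec:series} we record two by-products:
a monomial basis of the whole ring, and a derivation of the Poincar{\'e} series of
\cite[Theorem 5]{holler-kriz}, whose connection with the presentation
was left unexplored in \cite{hausmann-schwede}.

The combinatorics that we use is classical.
The cells are indexed by means of external activity in an ordered matroid,
as developed by Crapo \cite{crapo}, Las Vergnas \cite{las-vergnas}
and Gillespie \cite{gillespie}.
The same indexing gives bases for spaces of products of linear forms
\cite{berget, holtz-ron}, and the rewriting step is the usual straightening of
broken circuits, compare \cite{proudfoot-speyer}.
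The closest algebraic result is that of Ardila and Boocher \cite[Theorem 1.3]{ardila-boocher}:
polynomials of the shape $r(T)$ are minimal generators, and a universal Gr{\"o}bner basis,
for the ideal of the closure of a linear space in a product of projective lines.
On the topological side, Swartz \cite{swartz} used matroids to study the homology
of quotients of spheres by elementary abelian groups,
and S.\,Kriz \cite{skriz} calculated Bredon homology by filtering by isotropy.
We use none of these results.
Our contribution is the cell structure, which we have not seen elsewhere,
and the resulting proof.

\section{Bredon homology and coordinate spheres}

This section fixes notation and shows that the polynomials $r(T)$ are relations.
Throughout, $A$ is an elementary abelian 2-group, and all chains and homology groups
have coefficients in $\mF_2$.
We write $A^\circ$ for the set of nontrivial elements of the $\mF_2$-vector space
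$\Hom(A,\{\pm1\})$, and we identify these characters with 1-dimensional real representations.

\begin{construction}[Cellular chains]\label{con:chains}
  Let $X$ be a finite based $A$-CW-complex.
  Its reduced cellular chain complex $\tilde C_*(X)$ has the open cells other than the
  base point as a basis, and $A$ permutes this basis.
  Reduced Bredon homology with coefficients in the constant Mackey functor $\underline\mF_2$
  is calculated by the invariant chains,
  \[ \tilde H^A_*(X)\ =\ H_*\big(\tilde C_*(X)^A\big)\ , \]
  compare \cite[Section 3]{hhr}.
  This identification is natural for cellular $A$-maps, and the inclusion
  $\tilde C_*(X)^A\subseteq\tilde C_*(X)$ induces restriction to the underlying homology.

  Suppose that $X=S^V$ is the one-point compactification of a
  $d$-dimensional representation, based at $\infty$.
  Then $\tilde C_d(S^V)$ contains exactly one nonzero cycle.
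  It is the sum of all $d$-cells, because the fundamental class of a sphere is nonzero in
  the local homology at every point. This cycle is invariant.
  So $\tilde H^A_d(S^V)$ has a unique nonzero element, the {\em inverse Thom class} $t_V$,
  and it restricts to the fundamental class.
  The {\em pre-Euler class} $a_V\in\tilde H^A_0(S^V)$ is the class of the point $0$.
\end{construction}

\begin{construction}[The ring]\label{con:ring}
  We follow the conventions of \cite[Section 1]{hausmann-schwede}.
  For a representation $W$ with $W^A=0$, put $H_k(A,W)=\tilde H^A_k(S^W)$.
  An automorphism of $W$ acts on this group through a unit of $\tilde H^A_0(S^0)=\mF_2$,
  hence trivially, so only the isomorphism class of $W$ matters.
  The natural products
  $\tilde H^A_k(X)\otimes\tilde H^A_l(Y)\to\tilde H^A_{k+l}(X\sm Y)$
  make these groups into a commutative multigraded ring $H(A,\star)$.
  Restriction is multiplicative, so $t_V\cdot t_U=t_{V\oplus U}$.
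  By naturality, multiplication by $a_U$ is the map induced by the inclusion
  $S^V\to S^{V\oplus U}$.

  Let $P=\mF_2[a_\lambda,t_\lambda\colon\lambda\in A^\circ]$ be the polynomial ring with
  $a_\lambda$ in degree $(0,\lambda)$ and $t_\lambda$ in degree $(1,\lambda)$, and let
  \[ \epsilon\ :\ P\ \to\ H(A,\star) \]
  be the graded homomorphism that sends each variable to the class of the same name.
  We call the second component of a degree the {\em representation degree}.
\end{construction}

\begin{construction}[Coordinate spheres]\label{con:coordinate}
  Every representation with trivial fixed points can be written as
  $W=\lambda_1\oplus\dots\oplus\lambda_n$ with $\lambda_i\in A^\circ$,
  repetitions being allowed.
  Such a decomposition identifies $W$ with $\mR^n$.
  For a subset $E$ of $[n]=\{1,\dots,n\}$, let $W_E$ be the subspace
  spanned by the coordinates in $E$, and put
  \[ m_E\ =\ \prod_{i\in E}t_{\lambda_i}\cdot\prod_{i\notin E}a_{\lambda_i}\ \in\ P\ . \]
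  Every monomial of representation degree $W$ has this form.
  By Construction \ref{con:ring}, the class $\epsilon(m_E)$ is the image of $t_{W_E}$
  under the inclusion $S^{W_E}\to S^W$. Hence, for any $A$-CW-structure on $S^W$
  in which $S^{W_E}$ is a subcomplex,
  \begin{equation}\label{eq:cycle}
    \text{\em the sum of the $|E|$-cells in $W_E$ is a cycle representing $\epsilon(m_E)$.}
  \end{equation}
\end{construction}

A subset $T$ of $A^\circ$ is {\em minimally dependent} if it is linearly dependent
while all of its proper subsets are independent.
Equivalently, $T$ is nonempty, its product is $1$,
and no nonempty proper subset has product $1$.
The next proposition is \cite[Proposition 1.7 (ii)]{hausmann-schwede},
where it is deduced from orientability with the help of the Bockstein homomorphism.
We exhibit a bounding chain instead.

\begin{prop}\label{prop:relation}
  If $T\subseteq A^\circ$ is minimally dependent, then $\epsilon(r(T))=0$.
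\end{prop}
\begin{proof}
  Write $T=\{\lambda_1,\dots,\lambda_n\}$ and $W=\lambda_1\oplus\dots\oplus\lambda_n$,
  so that $r(T)=\sum_j m_{[n]\setminus\{j\}}$.
  Give $S^W$ the $A$-CW-structure whose cells, apart from $\infty$, are obtained by
  prescribing for each coordinate whether it is positive, negative or zero.
  Let $c$ be the sum of the $n$-cells on which $x_1\cdots x_n>0$.
  This chain is invariant because $\lambda_1\cdots\lambda_n=1$.
  Every $(n-1)$-cell is a face of two $n$-cells, exactly one of which occurs in $c$.
  So $\partial c$ is the sum of all $(n-1)$-cells.
  Grouping these by the coordinate hyperplane that contains them,
  we see from \eqref{eq:cycle} that $\partial c$ represents $\epsilon(r(T))$.
\end{proof}

\section{The cell structure and the presentation}

In this section we construct the cells, in Theorem \ref{thm:cells},
and deduce the presentation, in Theorem \ref{thm:main}.
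We fix a decomposition $W=\lambda_1\oplus\dots\oplus\lambda_n$
as in Construction \ref{con:coordinate}.

\begin{defn}[Closed sets and pivots]
  The {\em flag} of a subset $E\subseteq[n]$ is the chain
  $L_0(E)\subseteq\dots\subseteq L_n(E)$ of subspaces of $\Hom(A,\{\pm1\})$ given by
  \[ L_j(E)\ =\ \text{span}\{\lambda_i\colon i\in E,\ i\leq j\}\ . \]
  A {\em pivot} of $E$ is an index $j$ with $L_j(E)\neq L_{j-1}(E)$.
  The {\em closure} of $E$ is
  \[ \bar E\ =\ \{j\in[n]\colon \lambda_j\in L_j(E)\}\ , \]
  and $E$ is {\em closed} if $\bar E=E$.
\end{defn}

The pivots and the closure depend only on the flag.
The pivots of $E$ lie in $E$, and $E$ is contained in $\bar E$.
Up to reversing the order, $\bar E\setminus E$ is the set of externally active
elements for $E$, and part (iii) below is a version of Crapo's
partition of the power set into intervals \cite{crapo}.

\begin{prop}\label{prop:closure}
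  Let $E$ and $F$ be subsets of $[n]$, with $F$ closed, and let $B$ be the set of pivots of $F$.
  \begin{enumerate}[\em (i)]
  \item The set $\bar E$ is closed, and $E\subseteq F$ if and only if $\bar E\subseteq F$.
  \item For every $j$, the characters $\lambda_i$ with $i\in B$ and $i\leq j$
    form a basis of $L_j(F)$.
  \item We have $\bar E=F$ if and only if $B\subseteq E\subseteq F$.
  \end{enumerate}
\end{prop}
\begin{proof}
  (i) If $i\in\bar E$ and $i\leq j$, then $\lambda_i\in L_i(E)\subseteq L_j(E)$.
  So $\bar E$ has the same flag as $E$, and hence the same closure.
  The second claim holds because taking closures preserves inclusions.

  (ii) The flag of $F$ grows only at the pivots, and at a pivot $i$ it grows by
  adjoining the single vector $\lambda_i$.

  (iii) By (ii), the sets $B$ and $F$ have the same flag.
  So every set between them has this flag, and therefore has closure $F$.
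  Conversely, if $\bar E=F$, then $E\subseteq F$, and $E$ has the same flag as $F$.
  So $B$ is also the set of pivots of $E$, whence $B\subseteq E$.
\end{proof}

For $x\in W$ we write $\supp(x)=\{i\colon x_i\neq0\}$, and for a closed set $F$ we put
\[ e_F\ =\ \big\{\,x\in W\colon\ \overline{\supp(x)}=F\,\big\}\ . \]
These sets partition $W$. They are the strata mentioned in the introduction,
since the stabilizer of $(x_1,\dots,x_j)$ is the common kernel of the characters
in $L_j(\supp(x))$.

\begin{theorem}\label{thm:cells}
  \begin{enumerate}[\em (i)]
  \item The sphere $S^W$ has an $A$-CW-structure that consists of the base point and,
    for every closed set $F$, one orbit of open $|F|$-cells with union $e_F$.
    For every closed set $F$, the sphere $S^{W_F}$ is a subcomplex.
  \item The classes $\epsilon(m_F)$, indexed by the closed sets $F$,
    form a basis of $H_*(A,W)$.
  \end{enumerate}
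\end{theorem}
\begin{proof}
  (i) Let $F$ be closed, with set of pivots $B$. Proposition \ref{prop:closure} (iii) says that
  \[ e_F\ =\ \{x\in W_F\colon\ x_i\neq 0\text{ for all }i\in B\}\ . \]
  This is a disjoint union of open $|F|$-cells, one for each choice of signs
  of the coordinates in $B$.
  By Proposition \ref{prop:closure} (ii), the characters $\lambda_i$ for $i\in B$ are independent,
  so together they define a surjection $A\to\{\pm1\}^B$.
  Thus $A$ permutes these cells transitively, and the stabilizer of each is the kernel $K$
  of the surjection. The same characters span all $\lambda_j$ with $j\in F$,
  so $K$ acts trivially on $W_F$. We obtain a continuous $A$-map
  \[ A/K\times\big([0,\infty]^B\times[-\infty,\infty]^{F\setminus B}\big)\ \to\ S^{W_F}\ ,
    \quad (gK,x)\longmapsto gx\ , \]
  where points with an infinite coordinate are sent to the base point.
  It takes the interiors of the cubes homeomorphically onto $e_F$,
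  and their boundaries into $S^{W_F}\setminus e_F$.

  By Proposition \ref{prop:closure} (i), the subspace $W_F$ is the union of the sets $e_{F'}$
  for all closed subsets $F'$ of $F$.
  So $S^{W_F}\setminus e_F$ consists of the base point and cells of dimension less than $|F|$.
  Hence the maps above are the characteristic maps of a finite $A$-CW-structure on $S^W$,
  in which $S^{W_F}$ is a subcomplex.

  (ii) The invariant chains $\tilde C_*(S^W)^A$ have one basis element for every
  closed set $F$, namely the sum of the cells in $e_F$.
  These are all the $|F|$-cells in $W_F$.
  So by \eqref{eq:cycle}, this basis element is a cycle that represents $\epsilon(m_F)$.
  In particular, the differential of $\tilde C_*(S^W)^A$ is zero, and the claim follows.
\end{proof}

We can now prove the theorem of Hausmann and Schwede.
Part (iii) is a formal consequence of part (ii), and for it we use the same
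degree argument as they do.

\begin{theorem}\label{thm:main}
  Let $A$ be an elementary abelian 2-group, and let $I$ be the ideal of $P$ generated by the
  polynomials $r(T)$ for the minimally dependent subsets $T$ of $A^\circ$.
  \begin{enumerate}[\em (i)]
  \item The homomorphism $\epsilon:P\to H(A,\star)$ is surjective.
  \item Its kernel is $I$.
  \item Each of the polynomials $r(T)$ belongs to every homogeneous generating set of $I$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) and (ii). By Proposition \ref{prop:relation}, the map $\epsilon$ factors over $P/I$.
  Fix a representation degree $W=\lambda_1\oplus\dots\oplus\lambda_n$.
  We show that the monomials $m_F$ for closed $F$ span $P/I$ in this degree.
  Since $\epsilon$ takes this family to a basis, by Theorem \ref{thm:cells},
  it follows that $P/I\to H(A,\star)$ is bijective.

  Suppose that $E\subseteq[n]$ is not closed, and choose $j\in\bar E\setminus E$.
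  Then $\lambda_j=\prod_{i\in D}\lambda_i$ for a set $D\subseteq E$
  of indices smaller than $j$. We take $D$ minimal, so that its characters are independent;
  it is nonempty because $\lambda_j\neq1$.
  The polynomial
  \[ m_E\ +\ \sum_{i\in D}m_{(E\cup\{j\})\setminus\{i\}} \]
  is the product of a monomial with
  \[ \sum_{i\in D\cup\{j\}}a_{\lambda_i}\prod_{l\in(D\cup\{j\})\setminus\{i\}}t_{\lambda_l}\ . \]
  If $D=\{i\}$, then $\lambda_i=\lambda_j$, and this last sum is zero.
  Otherwise the characters indexed by $D\cup\{j\}$ are distinct and form a
  minimally dependent set $T$, and the sum is $r(T)$. In both cases
  \[ m_E\ \equiv\ \sum_{i\in D}m_{(E\cup\{j\})\setminus\{i\}}\qquad\text{modulo $I$.} \]
  Each set on the right arises from $E$ by replacing one element with a larger one,
  which increases the sum of the elements.
  So after finitely many repetitions only closed sets remain.

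  (iii) Let $T$ be minimally dependent, and put $W=\bigoplus_{\lambda\in T}\lambda$.
  Consider a nonzero homogeneous element $g\in I$ whose representation degree is
  a summand of $W$. It is a sum of products of a monomial and some $r(T')$,
  all of the same degree as $g$. This forces $T'\subseteq T$, so $T'=T$ and the monomial is $1$.
  Thus $g=r(T)$. A homogeneous generating set of $I$ must contain such an element $g$,
  since otherwise it could not generate $r(T)$.
\end{proof}

\begin{eg}[Rank 2]\label{eg:rank2}
  Let $A$ have rank 2, and let $W=\alpha\oplus\beta\oplus\gamma$ be the sum of its
  three nontrivial characters.
  Every subset of $\{1,2,3\}$ is closed, except for $\{1,2\}$.
  The seven orbits of cells in $W$ are the origin, the three punctured axes,
  the open quadrants of the plane $x_1=0$, those of the plane $x_2=0$,
  and the four wedges that make up the region $x_1x_2\neq0$.
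  So the groups $H_k(A,W)$ have dimensions $1,3,2,1$ for $k=0,1,2,3$.
  The plane $x_3=0$ is not a union of cells.
  The rewriting step expresses its class through those of the other two planes:
  \[ t_\alpha t_\beta a_\gamma\ =\ a_\alpha t_\beta t_\gamma+t_\alpha a_\beta t_\gamma\ . \]
\end{eg}

\section{Monomial bases and Poincar{\'e} series}\label{sec:series}

This section draws some further conclusions from Theorem \ref{thm:cells}.
The first one assembles the bases for the various $W$;
its counterpart in algebraic geometry is the Gr{\"o}bner basis
of \cite[Theorem 1.3]{ardila-boocher}.

\begin{cor}
  Choose a total order on $A^\circ$. Then $H(A,\star)$ has a basis given by the monomials
  of $P$ that are not divisible by $a_\lambda\prod_{\mu\in T\setminus\{\lambda\}}t_\mu$
  for any minimally dependent set $T$ with largest element $\lambda$.
\end{cor}
\begin{proof}
  List the summands of $W$ in weakly increasing order.
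  Every monomial of representation degree $W$ equals $m_E$ for exactly one set $E$
  that meets each block of equal characters in a final segment,
  and all closed sets are of this kind.
  Such a set $E$ fails to be closed precisely if some $\lambda$ with $a_\lambda\mid m_E$
  is a product of characters $\mu<\lambda$ with $t_\mu\mid m_E$.
  A shortest such product yields a minimally dependent set with largest element $\lambda$.
  So the monomials in the statement are the $m_F$ for closed $F$.
\end{proof}

For $W=\lambda_1\oplus\dots\oplus\lambda_n$ and $E\subseteq[n]$, let $\rank(E)$
be the dimension of $L_n(E)$.
For a subspace $M$ of $\Hom(A,\{\pm1\})$, let $n(M)$ be the number of indices $i$
with $\lambda_i\in M$.
The first formula below is an evaluation of the Tutte polynomial of the list
$\lambda_1,\dots,\lambda_n$, up to a power of $q$.
The second is the formula of Holler and Kriz \cite[Theorem 5]{holler-kriz}.

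\begin{cor}
  Let $A$ have rank $r$. The Poincar{\'e} series $\sum_k\dim H_k(A,W)\,q^k$ equals
  \[ \sum_{E\subseteq[n]}q^{\rank(E)}(q-1)^{|E|-\rank(E)}\ . \]
  It also equals
  \[ \frac{1}{(1-q)^r}\sum_M(-1)^{\dim M}q^{\dim M+n(M)}
    \prod_{i=0}^{r-\dim M-1}\big(1+(2^i-1)q\big)\ , \]
  where $M$ runs through the subspaces of $\Hom(A,\{\pm1\})$.
\end{cor}
\begin{proof}
  By Theorem \ref{thm:cells}, the series is the sum of $q^{|F|}$ over all closed sets $F$.
  Let $B$ be the set of pivots of $F$.
  By Proposition \ref{prop:closure}, the sets with closure $F$ are those between $B$ and $F$,
  and they all have rank $|B|$.
  Together they contribute $q^{|B|}(1+(q-1))^{|F|-|B|}=q^{|F|}$ to the first formula,
  which proves it.

  Put $z=q/(q-1)$, so that the summand for $E$ is $z^{\rank(E)}(q-1)^{|E|}$.
  The sum of $(q-1)^{|E|}$ over all $E$ with $L_n(E)\subseteq M$ is $q^{n(M)}$.
  The M{\"o}bius function of the lattice of subspaces takes the value $(-1)^d2^{d(d-1)/2}$
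  on a pair $M\subseteq L$ with $\dim(L/M)=d$, see \cite[Example 3.10.2]{stanley}.
  M{\"o}bius inversion and the Gaussian binomial theorem thus turn the first formula into
  \[ \sum_M q^{n(M)}\,z^{\dim M}\prod_{i=0}^{r-\dim M-1}(1-2^iz)\ . \]
  The second formula follows from $z=-q/(1-q)$ and $1-2^iz=(1+(2^i-1)q)/(1-q)$.
\end{proof}

\end{document}
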